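\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\rstr}{\mathbin{\llcorner}}

\begin{document}

\title[A variational proof of the isoperimetric inequality]{A variational proof of the isoperimetric inequality of euclidean type in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note gives a short proof of Wenger's theorem \cite{W05} that cone-type inequalities in a complete metric space imply isoperimetric inequalities of euclidean type. The proof consists of one application of Ekeland's variational principle and one comparison argument. It needs no covering lemma, no density theorem, and no control on the position of isoperimetric fillings.

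\subsection{Statement of the main result}

Let $X$ be a complete metric space. We write $\I_k(X)$ for the group of $k$-dimensional integral currents of Ambrosio and Kirchheim \cite{AK} and $\M$ for their mass. A \emph{cycle} is an integral current $T$ with $\partial T=0$, and a \emph{filling} of $T$ is an integral current $S$ with $\partial S=T$.

\begin{defn}
Let $k\geq 1$. The space $X$ admits a \emph{cone-type inequality} for $\I_k(X)$ with constant $C_k$ if each cycle $T\in\I_k(X)$ of bounded support has a filling $S$ with
\[
 \M(S)\leq C_k\diam(\spt T)\,\M(T).
\]
It admits an \emph{isoperimetric inequality of euclidean type} for $\I_k(X)$ with constant $D_k$ if each cycle $T\in\I_k(X)$ has a filling $S$ with
\[
 \M(S)\leq D_k\,\M(T)^{\frac{k+1}{k}}.
\]
\end{defn}

Inequalities of the second kind go back to Federer and Fleming \cite{FF} for $X=\mathbb R^n$. Gromov \cite{Gromov} derived them from cone-type inequalities for Lipschitz cycles in normed spaces and Riemannian manifolds, and Ambrosio and Kirchheim \cite{AK} obtained them for integral currents in a class of dual Banach spaces. The general statement is the following.

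\begin{thm}[Wenger {\cite[Theorem 1.2]{W05}}]\label{thm:main}
Let $k\geq 1$ and let $X$ be a complete metric space admitting a cone-type inequality for $\I_k(X)$ with constant $C_k$. If $k\geq 2$, assume in addition an isoperimetric inequality of euclidean type for $\I_{k-1}(X)$ with constant $C>0$; if $k=1$, put $C:=1$. Then $X$ admits an isoperimetric inequality of euclidean type for $\I_k(X)$ with constant
\[
 D_k=16\,k\,(9C)^{\frac{k-1}{k}}\,C_k.
\]
\end{thm}

By induction on $k$, the theorem applies in all dimensions to Banach spaces, to complete $\mathrm{CAT}(0)$ spaces, and to the other spaces with convex bicombings considered in \cite{W05}. We have not tried to optimize $D_k$. For $\mathrm{CAT}(0)$ spaces the sharp constant was recently obtained by OpenAI \cite{OpenAI} in the proper case and by Lytchak \cite{Lytchak} in general. The argument in \cite{Lytchak} uses the non-sharp inequality as an input.

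\subsection{Outline of the main argument}

The proof in \cite{W05} splits off from $T$ cycles whose diameters are controlled by their own masses. A density theorem \cite{Kirchheim} provides suitable balls, and a Vitali-type lemma selects disjoint ones carrying a definite part of the mass. The pieces of $T$ in these balls are closed up by isoperimetric fillings, which a separate variational lemma keeps close to the balls. The procedure is then iterated on the remainder. The shortest earlier argument known to us is Wenger's later one \cite{W08} for Lipschitz chains. It retains the density estimate, the covering and the iteration. It replaces the variational lemma by $1$-Lipschitz retractions onto balls, and so does not cover all the spaces in Theorem~\ref{thm:main}.

We use the single scale $\rho\approx\M(T)^{1/k}$ and find all the pieces at once. Consider all ways of writing $T$ as a sum of cycles $Z_x$, labelled by the points $x\in X$. Charge the mass of $Z_x$ once inside the ball $B(x,\rho)$ and twice outside, and take a decomposition of almost minimal cost. Suppose that $\spt Z_x$ contains a point $y$ far from $x$. We can cut a ball about $y$ out of $Z_x$, close it up with a cap, and give it the label $y$. This halves the price of the part cut out. The cap is used twice and costs at most twice its mass each time, \emph{wherever it lies}. Almost minimality therefore forces every cap to be large. By the isoperimetric inequality in dimension $k-1$, the mass of $Z_x$ near $y$ then grows so fast that it exceeds $\M(T)$. Hence each $Z_x$ stays near $x$ and can be filled by the cone-type inequality.

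Cutting along spheres, capping off and coning is the strategy of \cite{Gromov} and \cite{W05}. Deriving volume growth from Ekeland's principle is also a known technique: see \cite[proof of Theorem 10.6]{AK}, \cite[Lemma 3.4]{W05}, \cite{AKatz} and \cite{Lytchak}, where the principle is applied to a single filling or cycle. What appears to be new is its application to labelled decompositions with the above cost. Unlike \cite{W05} and \cite{W08}, we do not bound the diameter of a piece in terms of its own mass, as the theorem does not require this.

Section~\ref{sec:currents} lists the standard facts that we use. Section~\ref{sec:proof} contains the whole proof.

\section{Currents in metric spaces and Ekeland's principle}\label{sec:currents}

\subsection{Definitions and theorems}

We follow the conventions of \cite{AK}. A $k$-dimensional current $T$ is a functional on tuples $(f,\pi_1,\dots,\pi_k)$ of Lipschitz functions, and its boundary is obtained by inserting the constant $1$ as first argument. Its mass measure $\|T\|$ is a finite Borel measure concentrated on a $\sigma$-compact set, and $\M(T)=\|T\|(X)$. Balls $B(y,r)$ are closed, and $y\in\spt T$ means that $\|T\|(B(y,r))>0$ for every $r>0$. The restriction of $T$ to a Borel set $B$ is denoted by $T\rstr B$. A current is integral if it is integer rectifiable and its boundary has finite mass. We need four facts.

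\begin{enumerate}
\item[(A)] \emph{Mass} \cite[Section 2]{AK}. One has $\|T\pm T'\|\leq\|T\|+\|T'\|$ and $\|T\rstr B\|=\|T\|\rstr B$.

\item[(B)] \emph{Completeness} \cite[Sections 2 and 4]{AK}. The integer rectifiable $k$-currents form a group which is complete for the distance $\M(T-T')$. Convergence in mass implies pointwise convergence of the functionals and hence of their boundaries. Therefore the cycles in $\I_k(X)$ are complete as well. For the same reason, if $S_i\in\I_{k+1}(X)$ and both $\sum\M(S_i)$ and $\sum\M(\partial S_i)$ are finite, then $\sum S_i$ is an integral current with boundary $\sum\partial S_i$.

\item[(C)] \emph{Slicing} \cite[Theorems 5.6 and 5.7]{AK}. Let $Z\in\I_k(X)$ be a cycle, $y\in X$ and $\beta(r):=\|Z\|(B(y,r))$. For almost every $r>0$, the current $A_r:=Z\rstr B(y,r)$ is integral, $\partial A_r\in\I_{k-1}(X)$, and $\M(\partial A_r)\leq\beta'(r)$.

\item[(D)] \emph{Dimension zero} \cite[Section 4]{AK}. The elements of $\I_0(X)$ are finite sums of point masses with integer weights. A non-zero one thus has mass at least $1$.
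\end{enumerate}

\subsection{The variational principle}

\begin{thm}[Ekeland {\cite[Theorem 1.1]{Ekeland}}]\label{thm:ekeland}
Let $(\mathcal D,\delta)$ be a complete metric space, $\Phi\colon\mathcal D\to[0,\infty)$ a continuous function, $u_0\in\mathcal D$ and $\varepsilon>0$. There is $u\in\mathcal D$ such that $\Phi(u)\leq\Phi(u_0)$ and
\[
 \Phi(u)\leq\Phi(v)+\varepsilon\,\delta(u,v)\qquad\text{for all }v\in\mathcal D.
\]
\end{thm}

\section{Decomposition at one scale and proof of the main result}\label{sec:proof}

Let $X$, $k$ and $C$ be as in Theorem~\ref{thm:main}, and put $L:=k\,(9C)^{\frac{k-1}{k}}$. The theorem will follow from the next proposition, whose proof does not use the cone-type inequality.

\begin{prop}\label{prop:decomposition}
Let $T\in\I_k(X)$ be a non-zero cycle and $\rho:=2L\,\M(T)^{1/k}$. There are cycles $Z_x\in\I_k(X)$, $x\in X$, only countably many of them non-zero, such that
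\[
 T=\sum_{x\in X}Z_x,\qquad \sum_{x\in X}\M(Z_x)\leq 2\,\M(T),\qquad \spt Z_x\subset B(x,2\rho).
\]
\end{prop}

The isoperimetric inequality in dimension $k-1$ enters only through the usual growth estimate, which we prove first.

\begin{lem}\label{lem:growth}
Let $Z\in\I_k(X)$ be a cycle, $y\in\spt Z$ and $\rho>0$, and let $\beta$ and $A_r$ be as in {\rm(C)}. Suppose that $\beta(r)\leq 9\,\M(S)$ whenever $r\in(0,\rho)$, $A_r$ is integral, and $S$ is a filling of $\partial A_r$. Then $\beta(\rho)\geq(\rho/L)^k$.
\end{lem}

\begin{proof}
Let $r\in(0,\rho)$ be a radius for which (C) holds. Since $y\in\spt Z$, we have $\beta(r)>0$. If $k\geq2$, taking for $S$ an isoperimetric filling gives $\beta(r)\leq 9C\,\beta'(r)^{\frac{k}{k-1}}$. If $k=1$, then $\partial A_r\neq0$, as otherwise we could take $S=0$; hence $\beta'(r)\geq1$ by (D). In both cases $(\beta^{1/k})'(r)\geq 1/L$. The function $\beta^{1/k}$ is non-negative and non-decreasing, so
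\[
 \beta(\rho)^{1/k}\geq\int_0^\rho(\beta^{1/k})'(r)\,dr\geq\rho/L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decomposition}]
Let $\mathcal D$ be the set of families $\mathbf Z=(Z_x)_{x\in X}$ of cycles in $\I_k(X)$ with $\sum_x\M(Z_x)<\infty$ and $\sum_xZ_x=T$. Each such family has only countably many non-zero members. We equip $\mathcal D$ with the metric
\[
 \delta(\mathbf Z,\mathbf Z'):=\sum_x\M(Z_x-Z'_x).
\]
By (B), $\mathcal D$ is a closed subset of an $\ell^1$-sum of complete spaces, and so it is complete. For $x\in X$, $P\in\I_k(X)$ and $\mathbf Z\in\mathcal D$ define
\[
 \M_x(P):=\M(P)+\|P\|\big(X\setminus B(x,\rho)\big),\qquad \Phi(\mathbf Z):=\sum_x\M_x(Z_x).
\]
By (A), each $\M_x$ satisfies the triangle inequality. Also $\M\leq\M_x\leq2\M$, so $\Phi$ is $2$-Lipschitz. A family with one member equal to $T$ and all others zero has $\Phi\leq2\M(T)$. Theorem~\ref{thm:ekeland} thus yields $\mathbf Z\in\mathcal D$ with
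\begin{equation}\label{eq:total}
 \sum_x\M(Z_x)\leq\Phi(\mathbf Z)\leq2\,\M(T)
\end{equation}
and
\begin{equation}\label{eq:minimal}
 0\leq\Phi(\mathbf Z')-\Phi(\mathbf Z)+\tfrac14\,\delta(\mathbf Z,\mathbf Z')\qquad\text{for all }\mathbf Z'\in\mathcal D.
\end{equation}

It remains to locate the supports. Suppose that $y\in\spt Z_x$ and $d(x,y)>2\rho$, so that $B(y,\rho)$ and $B(x,\rho)$ are disjoint. Put $\beta(r):=\|Z_x\|(B(y,r))$. Let $r\in(0,\rho)$ be such that $A:=Z_x\rstr B(y,r)$ is integral, and let $S$ be any filling of $\partial A$. Define $\mathbf Z'\in\mathcal D$ by moving the cycle $A-S$ from the label $x$ to the label $y$:
\[
 Z'_x:=Z_x-A+S,\qquad Z'_y:=Z_y+A-S,
\]
with all other members unchanged. The ball $B(y,r)$ lies outside $B(x,\rho)$ and inside $B(y,\rho)$. Hence $\M_x(Z_x-A)=\M_x(Z_x)-2\beta(r)$ and $\M_y(A)=\beta(r)$, and we obtain
\begin{align*}
 \M_x(Z'_x)&\leq\M_x(Z_x)-2\beta(r)+2\,\M(S),\\
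 \M_y(Z'_y)&\leq\M_y(Z_y)+\beta(r)+2\,\M(S),\\
 \delta(\mathbf Z,\mathbf Z')&\leq2\beta(r)+2\,\M(S).
\end{align*}
Inserting these bounds in \eqref{eq:minimal} gives
\[
 0\leq-\beta(r)+4\,\M(S)+\tfrac12\big(\beta(r)+\M(S)\big),
\]
that is, $\beta(r)\leq9\,\M(S)$. Lemma~\ref{lem:growth} now shows that $\beta(\rho)\geq(\rho/L)^k=2^k\,\M(T)$. On the other hand, $B(y,\rho)$ lies outside $B(x,\rho)$, so $2\beta(\rho)\leq\M_x(Z_x)\leq2\,\M(T)$ by \eqref{eq:total}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T\in\I_k(X)$ be a cycle, which we may assume to be non-zero, and take $\rho$ and $(Z_x)$ from Proposition~\ref{prop:decomposition}. The cone-type inequality gives each non-zero $Z_x$ a filling $S_x$ with $\M(S_x)\leq4\rho\,C_k\M(Z_x)$. By (B), the sum $S:=\sum S_x$ belongs to $\I_{k+1}(X)$ and $\partial S=\sum Z_x=T$. Finally,
\[
 \M(S)\leq4\rho\,C_k\sum_x\M(Z_x)\leq8\rho\,C_k\,\M(T)=16\,L\,C_k\,\M(T)^{\frac{k+1}{k}}.\qedhere
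\]
\end{proof}

\end{document}
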